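\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\uf}{uf}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\LP}{LP}
\let\bb=\mathbb
\let\f=\mathfrak
\let\s=\mathcal
\let\wt=\widetilde
\newcommand{\kk}{\Bbbk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\title{Cluster algebras are Cox rings up to a Weyl group}
\author{Claude}
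\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Hacking, and Keel identified upper cluster algebras having very general coefficients with Cox rings of leaves of cluster $\s{X}$-varieties, and Mandel extended this to frozen indices. We treat all values of the coefficients. Each leaf has a smooth quasi-projective model $Y$ and an associated Weyl group, and in every dominant degree the upper cluster algebra is the full space of sections of a line bundle on $Y$. When the grading group is all of $\Pic(Y)$, the Cox ring is generated by the upper cluster algebra and the equations of the root divisors. If moreover the seed is skew-symmetric, every nonzero graded piece is the space of sections of the dominant Weyl conjugate of its degree. We show by example that this last formula can fail for skew-symmetrizable seeds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
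\tableofcontents

\section{Introduction}

A seed with coefficients $t$ determines a cluster variety $\s{A}_t$, which maps to a leaf $\s{X}_\phi$ of the $\s{X}$-variety of Fock and Goncharov \cite{FG}. Gross, Hacking, and Keel \cite[\S 4]{GHK} showed that for very general $t$, the upper cluster algebra $\s{U}=\Gamma(\s{A}_t,\s{O})$ is the Cox ring of $\s{X}_\phi$. Mandel \cite[Thm.~3.6, Cor.~3.7]{Man} added frozen indices and their boundary divisors. His statements allow any $t$, but they concern the spaces $\s{A}_t^\star$ and $\s{X}_\phi^\star$ glued from one seed and its neighbors. For special $t$, which often includes the classical case $t=1$, the ring $\Gamma(\s{A}_t^\star,\s{O})$ can be larger than $\s{U}$, and $\s{X}_\phi^\star$ can be non-separated. Passing to $\s{U}$ requires genericity or total coprimality \cite[Rmk.~3.8]{Man}.

This article determines the relation between $\s{U}$ and the Cox ring without either hypothesis. The algebra $\s{U}$ is graded by the cokernel $P$ of the exchange matrix. For a skew-symmetrizable seed and any $t$, we construct smooth quasi-projective models $Y\subseteq\wt{Y}$ of the leaf. Each $\lambda\in P$ gives a $\bb{Q}$-divisor $\Delta_\lambda$ on $\wt{Y}$, restricting to a line bundle $\s{L}_\lambda$ on $Y$. Certain prime divisors of $\wt{Y}$, called roots, define reflections which generate a Weyl group $W$. We prove the following.
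\begin{enumerate}
\item Every nonzero $\s{U}_\lambda$ is a complete linear system on $\wt{Y}$, and $\s{U}_\lambda\subseteq H^0(Y,\s{L}_\lambda)$, with equality whenever $\Delta_\lambda$ is dominant (Theorem \ref{Main}).
\item One has $P=\Pic(Y)$ exactly when the unfrozen rows of the exchange matrix are primitive in its row lattice (Theorem \ref{Pic}). In that case $\Cox(Y)$ is generated by $\s{U}$ and the equations of the roots (Corollary \ref{CoxCor}).
\item For skew-symmetric seeds as in (2), and more generally for the balanced seeds of \S\ref{Roots}, all degrees are given by
\begin{align}\label{WeylFormula}
\s{U}_\lambda=H^0(\wt{Y},\Delta_\lambda^+).
\end{align}
Here $\Delta_\lambda^+$ is the dominant element of $W\Delta_\lambda$, and the right side is $0$ if there is none. The formula also holds for any seed whose ordinary and upper cluster algebras agree (Theorem \ref{Weyl}).
\end{enumerate}
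One would like \eqref{WeylFormula} to hold for all seeds, but we disprove this in \S\ref{Counter}. For very general $t$ every degree is dominant, and we recover the earlier results. An application to theta bases is given in \S\ref{Theta}.

Our models refine the blowup description of \cite[\S 3]{GHK} by allowing infinitely near centers. Exchange polynomials with a common factor were studied for acyclic seeds in \cite{GLS}. For surfaces, Weyl groups of $(-2)$-classes appear in \cite{GHK2}, and they are related to cluster transformations in \cite{Zh,qP}. In particular, \cite[Ex.~5.2]{qP} notes that exchanging two coincident centers acts trivially on the leaf, an observation which also underlies Lemma \ref{Transport}. The splitting of indices in Proposition \ref{Coxeter} is similar to constructions of \cite{RW,AN}. For other cluster structures on Cox rings, see \cite{Fr,EFMS}.

Two special cases illustrate the results.

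\begin{eg}
Take the quiver $1\to2\leftarrow3$ with $t=1$. Then $P=\bb{Z}$, with $x_1,x_2,x_3$ in degrees $1,0,-1$. The function $(1+x_2)/(x_1x_3)$ is regular on $\s{A}_t^\star$ but does not lie in $\s{U}$. The surface $Y$ has a single root, with equation $x_1/x_3$. So $\Cox(Y)=\s{U}[x_1/x_3]$. For $d\geq0$ we have $\s{U}_{-d}=\Cox(Y)_{-d}$ and $\s{U}_d=(x_1/x_3)^d\,\s{U}_{-d}$.
\end{eg}

\begin{eg}
Let $Z$ be obtained from a smooth projective toric surface by repeatedly blowing up smooth points of the strict transform of the boundary. The points may be in special position or infinitely near. Take a frozen index for each ray and an unfrozen index for each blowup. Let $b_{ij}$ be the determinant of the corresponding primitive ray generators, and let $t$ record the positions of the points. Then $Y=\wt{Y}$ is $Z$ minus the nodes of the boundary, the roots are $(-2)$-curves, and (1)--(3) all apply. In particular, $\s{U}_\lambda=H^0(Z,\s{L}_\lambda)$ for every nef class $\lambda$.
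\end{eg}

\section{Construction of the resolved leaves}

\subsection{Seeds}

Let $\kk$ be algebraically closed of characteristic $0$, and write $[a]_+=\max(a,0)$. Fix a finite set $I=I_{\uf}\sqcup F$ with $I_{\uf}=\{1,\ldots,n\}$, and let $M=\bb{Z}^I$. A {\bf seed} $S=(x,B,t)$ consists of algebraically independent variables $(x_i)_{i\in I}$, coefficients $t\in(\kk^*)^I$, and an integer matrix $B=(b_{ij})_{i,j\in I}$. We require positive rational numbers $d_i$ such that
\begin{align}\label{skew}
b_{ij}/d_j=-b_{ji}/d_i\qquad\text{whenever $i$ or $j$ lies in $I_{\uf}$.}
\end{align}
The seed is {\bf skew-symmetric} if one can take $d_1=\cdots=d_n$. Let $b_i\in M$ be the $i$-th row of $B$, and put $y_i=t_ix^{b_i}$.

\begin{ass}\label{Standing}
The unfrozen rows of $B$ are nonzero. The frozen columns of $B$ are primitive and pairwise distinct.
\end{ass}

These are the conditions of \cite[Assumption 2.1 and \S 2.5]{Man}, where $b_{ij}=[e_i,e_j]$ and we take $N=N_I$. Unlike \cite{Man}, we impose \eqref{skew} on the mixed entries too. The upper cluster algebra depends only on the unfrozen rows, so the conditions involving frozen rows do not restrict it. Indeed, scale $d_1,\ldots,d_n$ to be integers, and put $d_k=1$, $b_{kj}=-d_jb_{jk}$ and $b_{kl}=\delta_{kl}$ for $k,l\in F$ and $j\in I_{\uf}$.

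\subsection{Mutations and the tori of a leaf}

For $k\in I_{\uf}$, the mutated seed $S'=\mu_kS$ has $x_i'=x_i$ for $i\neq k$, and
\begin{align}\label{mut}
x_k'=x_k^{-1}(1+y_k)\prod_jx_j^{[-b_{kj}]_+},\qquad y_k'=y_k^{-1},\qquad y_i'=y_iy_k^{[b_{ik}]_+}(1+y_k)^{-b_{ik}}\quad(i\neq k).
\end{align}
Then $B'$ is the usual mutation of $B$, while $t_k'=t_k^{-1}$ and $t_i'=t_it_k^{[b_{ik}]_+}$. We identify seeds which have the same $y_i$ and whose $x_i$ differ by scalars, so that $\mu_k$ is an involution.

Fix an initial seed $S_0$. Let $\f{S}$ be the set of seeds obtained from it by mutations and by relabelings of $I_{\uf}$. The order of $I_{\uf}$ will matter. Any two seeds of $\f{S}$ are joined by a sequence of {\bf moves}, where a move is either $\mu_1$ or the transposition of two consecutive indices. The {\bf upper cluster algebra} is
\[
\s{U}:=\bigcap_{S\in\f{S}}\LP_S,\qquad \LP_S:=\kk[x_i\mid i\in F][x_1^{\pm1},\ldots,x_n^{\pm1}].
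\]
The Laurent phenomenon says that every cluster variable lies in $\s{U}$. See \cite[Thm.~3.1]{FZ1} and \cite[Prop.~11.2]{FZ2}, applied with the $t_i$ as additional frozen variables which are then specialized.

Let $\Lambda_S\subseteq M$ be the row lattice of $B$, and let $\s{M}_S=\{cx^m\mid c\in\kk^*,\ m\in\Lambda_S\}$. The torus $T_S=\Spec\kk[\Lambda_S]$ is the seed torus of the leaf $\s{X}_\phi$. By \eqref{mut}, neither its function field $\bb{F}=\kk(y_i\mid i\in I)$ nor the group
\[
H:=\{fx^m\mid f\in\bb{F}^\times,\ m\in M\}
\]
depends on $S$. Put $P:=H/\bb{F}^\times=M/\Lambda_S$, which is $\coker(p_1)$ in the notation of \cite{Man}. The {\bf degree} of $h\in H$ is its class in $P$. Elements of distinct degrees are linearly independent over $\bb{F}$, and each $\LP_S$ is spanned by elements of $H$. Hence $\s{U}=\bigoplus_{\lambda\in P}\s{U}_\lambda$.

Let $u_i\colon\s{M}_S\to\bb{Z}$ be the exponent of $x_i$, so $u_j(y_i)=b_{ij}$. The {\bf leaf datum} of $S$ consists of the subgroup $\s{M}_S\subseteq\bb{F}^\times$, the elements $(y_i)_{i\in I_{\uf}}$, and the maps $(u_i)_{i\in I}$. For a mutation at $k$, define automorphisms $\tau_\pm$ of $\bb{F}$ by
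\[
\tau_\pm(z)=z(1+y_k^{\pm1})^{-u_k(z)}\qquad(z\in\s{M}_S).
\]
Both fix $y_k$ and carry $\s{M}_S$ onto $\s{M}_{S'}$. Given $i\neq k$, take $\tau=\tau_+$ if $b_{ki}\geq0$ and $\tau=\tau_-$ otherwise. Then \eqref{mut} gives
\begin{align}\label{leafmut}
u_i'=u_i\circ\tau^{-1},\qquad y_i'=\tau(y_i)\ \text{ if }i\in I_{\uf},\qquad u_k'=-u_k\circ\tau_+^{-1},\qquad y_k'=y_k^{-1}.
\end{align}
So the leaf datum of $\mu_kS$ depends only on that of $S$.

Let $a_i>0$ generate the image of $u_i$. For $i\in I_{\uf}$, let $r_i$ be the divisibility of $b_i$ in $\Lambda_S$. For $i\in F$ we have $a_i=1$, and we put $r_i=1$. By \eqref{leafmut}, mutation preserves these numbers and Assumption \ref{Standing}. Call $S$ {\bf primitive} if all $r_i=1$, and {\bf split} if all $r_i=a_i=1$.

\subsection{Iterated blowups}

A {\bf branch} of $i\in I_{\uf}$ is one of the $r_i$ elements $\eta\in\s{M}_S$ with $(-\eta)^{r_i}=-y_i$. Thus $1+y_i=\prod_\eta(1+\eta)$ is a factorization into distinct primes of $\kk[T_S]$. Let $J(\eta)$ be the set of indices having $\eta$ as a branch, and put $\ell(\eta)=\sum_{i\in J(\eta)}a_i$.

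By \eqref{skew}, two unfrozen rows are positively (resp.\ negatively) proportional if and only if the corresponding columns are. So $u_\eta:=u_i/a_i$ does not depend on $i\in J(\eta)$, and $u_{\eta^{-1}}=-u_\eta$ if $\eta^{-1}$ is also a branch. Moreover, $b_{ij}=0$ for $i,j\in J(\eta)\cup J(\eta^{-1})$.

Choose $\xi\in\s{M}_S$ with $u_\eta(\xi)=1$. For $l\in\bb{Z}$, define a valuation of $\bb{F}$ by
\[
v_{\eta,l}\Big(\sum_qg_q\xi^q\Big)=\min_q\big(\ord_{1+\eta}(g_q)+lq\big),
\]
where the $g_q$ lie in the span of $\ker u_\eta$. Then $v_{\eta,0}$ is the order along $V(1+\eta)\subset T_S$. We have $v_{\eta^{-1},l}=v_{\eta,-l}$, and $v_{\eta,l}(z)=lu_\eta(z)$ for $z\in\s{M}_S$. For nonzero $g\in\kk[T_S]$, the function $l\mapsto v_{\eta,l}(g)$ is concave.

Take the toric partial compactification of $T_S$ whose nonzero cones are the rays through the $u_\eta$ and through the $u_i$, $i\in F$. For each branch $\eta$, blow up the locus $1+\eta=0$ in the boundary divisor of $u_\eta$. Then blow up the intersection of the newest exceptional divisor with the strict transform of that boundary divisor, and repeat until $\ell(\eta)$ blowups have been made. Distinct branches with the same $u_\eta$ differ by a scalar, so their centers are disjoint. Finally, delete the strict transforms of the boundary divisors, except for the divisors $D_i$ of the $u_i$, $i\in F$.

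The result is a smooth quasi-projective variety $\wt{Y}_S$. Its prime divisors outside $T_S$ are the $D_i$ and the exceptional divisors $E_{\eta,l}$, $1\leq l\leq\ell(\eta)$. In the local coordinates $\xi$ and $1+\eta$, one sees that $E_{\eta,l}$ has valuation $v_{\eta,l}$.

Divide $[0,\ell(\eta)]$ into consecutive intervals of lengths $a_i$, $i\in J(\eta)$, in increasing order of $i$. We call these intervals {\bf blocks}. The divisor $E_{\eta,l}$ is {\bf inner} if $l$ is interior to a block. Let $Y_S\subseteq\wt{Y}_S$ be the complement of the inner divisors.

Let $c_{\eta,i}\colon\bb{R}\to[0,1]$ be the continuous function which is $0$ to the left of the block of $i$, linear on it, and $1$ to its right. Then
\begin{align}\label{sumc}
\sum_{i\in J(\eta)}a_ic_{\eta,i}(l)=l\qquad(0\leq l\leq\ell(\eta)).
\end{align}
Define a homomorphism $\delta_S\colon H\to\Div(\wt{Y}_S)_{\bb{Q}}$ by $\delta_S(f)=\dv f$ for $f\in\bb{F}^\times$, and
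\[
\delta_S(x_i)=D_i\quad(i\in F),\qquad\delta_S(x_i)=\sum_{\eta:\,i\in J(\eta)}\ \sum_{l=1}^{\ell(\eta)}c_{\eta,i}(l)E_{\eta,l}\quad(i\in I_{\uf}).
\]
The two prescriptions agree on $\s{M}_S$ by \eqref{sumc}, so $\delta_S$ is well defined. Its values restrict to integral divisors on $Y_S$.

\begin{lem}\label{Mutation}
Let $S'=\mu_kS$. The identity of $\bb{F}$ induces an isomorphism in codimension one between $\wt{Y}_S$ and $\wt{Y}_{S'}$, preserving each $D_i$. If $k=1$, then $S$ and $S'$ have the same inner divisors, and $\delta_{S'}=\delta_S$.
\end{lem}
\begin{proof}
We match the valuations of the prime divisors in three steps.

(a) The map $\tau_+$ preserves $\kk[T_S][(1+y_k)^{-1}]$. So $T_S$ and $T_{S'}$ agree away from $V(1+y_k)$.

(b) Let $\eta$ be a branch of $k$. If $i\neq k$ has $\eta^{\pm1}$ as a branch in either seed, then $b_{ki}=0$ and $y_i'=y_i$. So the mutation moves $k$ from $J(\eta)$ to $J(\eta^{-1})$ and changes these sets in no other way. Since $\tau_+$ fixes $\ker u_\eta$ and multiplies $\xi$ by $(1+y_k)^{-a_k}$, we have
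\begin{align}\label{shift}
v_{\eta,l}=v'_{\eta^{-1},a_k-l}=v'_{\eta,l-a_k}.
\end{align}
Hence the set $\{v_{\eta,l}\mid-\ell(\eta^{-1})\leq l\leq\ell(\eta)\}$ is the same for both seeds. This also accounts for the components of $V(1+y_k)$ in both tori.

(c) Let $\eta$ be a branch such that neither $\eta$ nor $\eta^{-1}$ is a branch of $k$, and put $u=u_\eta$. All $i\in J(\eta)$ use the same $\tau=\tau_\pm$ in \eqref{leafmut}, and $u(y_k^{\pm1})\geq0$ for this sign. Applying \eqref{leafmut} in both directions shows that $\tau(\eta)$ is a branch of $S'$ with the same index set. Its valuations are the $v_{\eta,l}\circ\tau^{-1}$.

Consider the affine toric variety of the ray through $u$, and its open subset where $1+y_k^{\pm1}\neq0$. This subset contains the generic point of the center $1+\eta=0$ in the boundary, and $\tau$ is an automorphism of it preserving the boundary. Also $\tau(\eta)=\eta$ on the boundary: either $y_k^{\pm1}$ vanishes there, or $u(y_k)=0$ and so $u_k(\eta)=0$. Thus $\tau$ preserves each successive center, and $v_{\eta,l}\circ\tau^{-1}=v_{\eta,l}$. The same argument with $u=u_i$ shows that $D_i$ is preserved.

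Now let $k=1$. In (c) the blocks are unchanged. In (b) they are translated along with the labels in \eqref{shift}, because the index $1$ comes first on both sides. So the inner divisors agree, and $\delta_{S'}(x_i)=\delta_S(x_i)$ for $i\neq1$. It remains to compare $\delta_{S'}(x_1')$ with
\[
\delta_S(x_1')=\dv(1+y_1)+\sum_j[-b_{1j}]_+\delta_S(x_j)-\delta_S(x_1).
\]
Both have coefficient $0$ along the divisors in (a). At $v_{\eta,l}$ in (b), the coefficient of $\delta_S(x_1')$ is $1-c_{\eta,1}(l)=c'_{\eta^{-1},1}(a_1-l)$, as required. In (c) it is $\min(0,lu(y_1))+l[-u(y_1)]_+=0$ by \eqref{sumc}. At $D_i$ it is $\min(0,b_{1i})+[-b_{1i}]_+=0$.
\end{proof}

Relabeling does not affect $\wt{Y}_S$, so we may identify the divisor groups of all the $\wt{Y}_S$. We write $\wt{Y}$, $Y$, and $\delta$ for the objects attached to $S_0$.

\begin{lem}\label{Criterion}
Let $h\in H$.
\begin{enumerate}
\item $\delta_S(h)$ is effective if and only if its restriction to $Y_S$ is effective.
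\item $h\in\s{U}$ if and only if $\delta_S(h)$ is effective for every $S\in\f{S}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $h=fx^m$ in the variables of $S$. The coefficient of $E_{\eta,l}$ in $\delta_S(h)$ is
\begin{align}\label{coeff}
v_{\eta,l}(f)+\sum_{i\in J(\eta)}m_ic_{\eta,i}(l).
\end{align}
If $f\in\kk[T_S]$, this function of $l$ is concave on each block and nonnegative at $l=0$. This proves (1).

We have $h\in\LP_S$ exactly when $\delta_S(h)$ has nonnegative coefficients along the $D_i$ and along the divisors meeting $T_S$. So for (2), it suffices to show that \eqref{coeff} is nonnegative when $h\in\s{U}$ and $l$ is the right endpoint of the block of some $i$. Let $S'$ be obtained by mutating once at each element of $Q=\{j\in J(\eta)\mid j\leq i\}$. By \eqref{shift}, $v_{\eta,l}$ is the valuation of a prime divisor of $T_{S'}$. Since $B$ vanishes on $Q\times Q$, \eqref{mut} shows that $h$ is a monomial in $x'$ times $f\prod_{j\in Q}(1+y_j)^{m_j}$. So $h\in\LP_{S'}$ gives $v_{\eta,l}(f)+\sum_{j\in Q}m_j\geq0$.
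\end{proof}

\begin{rmk}
The proof shows that every prime divisor of $Y$ other than the $D_i$ lies on a seed torus of the leaf. Conversely, every prime divisor of a seed torus appears on $\wt{Y}$. If no two indices of $S_0$ share a branch, then $Y$ agrees with $\s{X}_\phi^\star$ in codimension one. Adding strata of higher codimension, as in \cite[\S 2.5]{Man}, changes nothing below once $\Pic$ is read as the class group.
\end{rmk}

\section{Picard groups, Weyl groups, and Cox rings}

For each $\lambda\in P$, choose $h_\lambda\in H$ of degree $\lambda$. Put $\Delta_\lambda=\delta(h_\lambda)$ and $\s{L}_\lambda=\s{O}_Y(\Delta_\lambda|_Y)$.

\begin{thm}\label{Pic}
For every $t$, the map $\lambda\mapsto\s{L}_\lambda$ embeds $P$ in $\Pic(Y)$ as a direct summand, with a free complement of rank $\sum_i(r_i-1)$. It is an isomorphism if and only if $S_0$ is primitive.
\end{thm}
\begin{proof}
Let $G$ be the group of divisors on $Y$ supported outside $T_{S_0}$. Since the torus is factorial, $\Pic(Y)=G/\dv(\s{M}_{S_0})$. By triangularity, a basis of $G$ is given by the $D_i$ together with the divisors $\sum_lc_{\eta,i}(l)E_{\eta,l}|_Y$, one for each pair $(\eta,i)$ with $i\in J(\eta)$. Each $\delta(x_i)|_Y$ is the sum of the $r_i$ basis elements belonging to $i$. So $m\mapsto\delta(x^m)|_Y$ embeds $M$ as a direct summand of $G$, and it takes $\Lambda_{S_0}$ onto $\dv(\s{M}_{S_0})$.
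\end{proof}

\begin{rmk}
Primitivity is implicitly needed in the formula $\Pic(\s{X}_\phi^\star)=P$ of \cite[Thm.~3.3]{Man}, even for general $t$. For the rows $(0,0,2)$, $(0,0,1)$, $(-2,-1,0)$, the first exceptional divisor has two components on each leaf. The Picard rank is then $2$, while $P=\bb{Z}$.
\end{rmk}

\subsection{Roots and reflections}\label{Roots}

A {\bf root of $S$} is a divisor $E=E_{\eta,l}$ with $0<l<\ell(\eta)$. A {\bf root} is a root of some seed in $\f{S}$. Given a divisor $D$ on $\wt{Y}$, choose a linearly equivalent divisor supported outside $T_S$. Let $c_q$ be its coefficient along $E_{\eta,q}$, let $c_0=0$, and define
\[
D\cdot C_{\eta,l}:=c_{l-1}-2c_l+c_{l+1}.
\]
Two choices differ by the divisor of an element of $\s{M}_S$, whose coefficients are linear in $q$. So $C=C_{\eta,l}$ is a well-defined linear form on $\Pic(\wt{Y})$. It satisfies $D_i\cdot C=0$ and
\begin{align}\label{signs}
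E\cdot C=-2,\qquad Z\cdot C\geq0\quad\text{for every prime divisor }Z\neq E.
\end{align}
The inequality is clear if $Z$ misses $T_S$. If $Z\cap T_S=V(g)$, it follows from concavity, since $c_q=-v_{\eta,q}(g)$ for $q\geq1$ and $c_0\geq-v_{\eta,0}(g)$.

If $[l-1,l]$ lies in the block of $i$ and $[l,l+1]$ lies in the block of $j$, then
\begin{align}\label{slope}
\delta_S(fx^m)\cdot C_{\eta,l}=m_j/a_j-m_i/a_i.
\end{align}
In particular this vanishes when $E_{\eta,l}$ is inner.

The {\bf reflection} $s_{E,C}(D)=D+(D\cdot C)E$ is an involution of $\Div(\wt{Y})_{\bb{Q}}$ fixing all principal divisors. Let $W$ be the group generated by the reflections from all seeds of $\f{S}$.

\begin{lem}\label{Swap}
Let $S'$ be obtained from $S$ by transposing $i$ and $i+1$. Then $\delta_{S'}=w\delta_S$, where $w$ is a product of reflections in roots $E_{\eta,l}$ such that $i,i+1\in J(\eta)$ and $l$ is interior to the union of their blocks. Consequently, for every $S\in\f{S}$ there is a $w_S\in W$ with $\delta_S=w_S\delta$.
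\end{lem}
\begin{proof}
On divisors supported outside $T_S$, the reflection in $E_{\eta,l}$ changes only $c_l$, and it exchanges the differences $c_l-c_{l-1}$ and $c_{l+1}-c_l$. For $\delta_S(x_j)$, these differences are $1/a_j$ on the block of $j$ and $0$ elsewhere. The transposition interchanges two adjacent blocks on each shared branch, and this is a product of such exchanges. The last claim follows using Lemma \ref{Mutation}.
\end{proof}

Call $S_0$ {\bf balanced} if, in every seed of $\f{S}$, any two indices $i,j$ sharing a branch satisfy $y_i=y_j$ and $u_i=u_j$. Split seeds are balanced. So are primitive skew-symmetric seeds, by \eqref{skew}.

If $t$ is very general, no branch is ever shared. Indeed, sharing forces $t_i^{r_j}=\pm t_j^{r_i}$, whereas the coefficients of any seed are independent characters of the initial ones. The same holds for all $t$ if $S_0$ is totally coprime, meaning that no seed has two positively proportional unfrozen rows. In these cases $S_0$ is balanced and all the $\delta_S$ coincide.

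\begin{lem}\label{Transport}
Suppose $S_0$ is balanced, and let $S,S_1\in\f{S}$. Then some $S_2\in\f{S}$ has the leaf datum of $S_1$ and satisfies $\delta_{S_2}=\delta_S$.
\end{lem}
\begin{proof}
Take a sequence of moves from $S$ to $S_1$, and omit every transposition of two indices sharing a branch. The omitted moves fix the leaf datum, and the effect of any move on the leaf datum depends only on that datum. So the shortened sequence ends at a seed with the leaf datum of $S_1$. Its moves do not change $\delta_S$, by Lemmas \ref{Mutation} and \ref{Swap}.
\end{proof}

The next result holds for every $S_0$. Its proof derives the axioms of a Cartan matrix from the Laurent phenomenon.

\begin{prop}\label{Coxeter}
The form $C$ attached to a root $E$ does not depend on the seed; denote it by $C_E$. The matrix $(-E'\cdot C_E)_{E,E'}$ is a generalized Cartan matrix, possibly infinite, with Weyl group $W$. Call $D$ {\bf dominant} if $D\cdot C_E\geq0$ for all roots $E$. Then:
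\begin{enumerate}
\item If $D$ is dominant, then $wD\geq D$ for all $w\in W$.
\item If $0\leq m_1/a_1\leq\cdots\leq m_n/a_n$ in a seed $S$, then $\delta_S(x^m)$ is dominant.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: split seeds.} Suppose $S_0$ is split. We claim that $\{\delta_S\}_{S\in\f{S}}$ is stable under $W$. Let $S\in\f{S}$, and let $s$ be the reflection in a root $E_{\eta,l}$ of a seed $S_1$. Relabel $S_1$ so that $J(\eta)$ is an interval. By Lemma \ref{Transport}, we may assume $\delta_{S_1}=\delta_S$. Transposing the $l$-th and $(l+1)$-th elements of $J(\eta)$ then turns $\delta_S$ into $s\delta_S$, which proves the claim.

By the Laurent phenomenon and Lemma \ref{Criterion}, it follows that $w\delta_S(x_i)$ is effective for all $w\in W$, all seeds $S$, and all variables $x_i$ of $S$. This has two consequences. First, no $E_{\eta,\ell(\eta)}$ is a root: it equals $\delta_S(x_i)$ for $i=\max J(\eta)$, whereas a reflection negates its root. Second,
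\begin{align}\label{unip}
\text{if $g\in W$ and $(g-1)^2=0$, then $g=1$.}
\end{align}
Indeed, $g^q\delta(x_i)=\delta(x_i)+q(g-1)\delta(x_i)$ is effective for every $q\in\bb{Z}$, so $g$ fixes $\delta(x_i)$. These divisors and the principal ones span $\Div(\wt{Y})$.

Suppose $E$ is a root of two seeds, with forms $C$ and $C'$. Then $g=s_{E,C}s_{E,C'}$ satisfies $(g-1)D=(D\cdot C-D\cdot C')E$ and $(g-1)E=0$. So $C=C'$ by \eqref{unip}, and we may write $s_E$ for the reflection.

Next let $E\neq E'$ be roots with $E'\cdot C_E=0$, and put $p=E\cdot C_{E'}$. The element $s_Es_{E'}$ sends $E\mapsto-E+pE'$ and $E'\mapsto-E'$, and it acts trivially modulo $V=\bb{Q}E+\bb{Q}E'$. So $\Div(\wt{Y})_{\bb{Q}}$ is the direct sum of $V$ and its fixed space. Hence $g=(s_Es_{E'})^2$ satisfies $(g-1)^2=0$ and $gE=E-2pE'$. By \eqref{unip}, $p=0$. Together with \eqref{signs}, this gives a generalized Cartan matrix.

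\emph{Step 2: general seeds.} Given a seed $S$, replace each $i\in I_{\uf}$ by $r_ia_i$ indices, $a_i$ for each branch of $i$. For a new index $\alpha$ belonging to the branch $\eta$, put $y_\alpha=\eta$ and $u_\alpha=u_\eta$. Keep the frozen $y_i$ and $u_i$. If $\alpha,\beta$ lie over $i,j$, then $b_{\alpha\beta}:=u_\beta(y_\alpha)=b_{ij}/(r_ia_j)$, and this matrix satisfies \eqref{skew} with $d_\alpha=d_ir_i/a_i$. The $y_\alpha$ generate $\s{M}_S/\kk^*$, and the $u_\beta$ identify this lattice with the new row lattice. So these data form the leaf datum of a split seed $\widehat{S}$. It has the same branches and lengths as $S$, and hence the same variety $\wt{Y}_S$, roots, and forms.

Now mutate $\widehat{S}$ once at each index over $k$. The new matrix vanishes on pairs of such indices, so these mutations do not change one another's rows or elements $y_\alpha$. Since $\prod_\eta(1+\eta^{\pm1})=1+y_k^{\pm1}$, the composite of their maps $\tau_\pm$ is the map $\tau_\pm$ of $\mu_k$. By \eqref{leafmut}, the result has the leaf datum of $\widehat{\mu_kS}$, up to relabeling. Therefore every root for $S_0$, with its form, is a root for $\widehat{S}_0$. So for $S_0$ too, $C_E$ is well defined, the matrix is a generalized Cartan matrix, and no $E_{\eta,\ell(\eta)}$ is a root.

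\emph{Step 3: dominance.} Fix $D$ and a word $w$ in the reflections. Take a realization of the finite Cartan submatrix involved, with simple roots $\alpha_E$. Choose a weight $\varpi$ with $\langle\varpi,\alpha_E^\vee\rangle=D\cdot C_E$. By induction on the length of the word,
\[
wD=D+\sum n_EE\qquad\text{and}\qquad w\varpi=\varpi-\sum n_E\alpha_E
\]
with the same numbers $n_E$. Since a Weyl group acts faithfully on its root lattice, this identifies $W$ with the Weyl group. By \cite[Prop.~3.12]{Kac}, if $\varpi$ is dominant then $\varpi-w\varpi$ is a nonnegative combination of simple roots. This proves (1).

For (2), we may assume $m_i=0$ for $i\in F$. Then $\delta_S(x^m)$ is effective, and by Step 2 any root in its support is a root of $S$. Apply \eqref{slope} to these roots and \eqref{signs} to the others.
\end{proof}

\subsection{The main theorems}

For a $\bb{Q}$-divisor $D$, let $H^0(\wt{Y},D)$ consist of $0$ and the $f\in\bb{F}^\times$ with $\dv f+D\geq0$. Multiplication by $h_\lambda$ identifies $H^0(\wt{Y},w\Delta_\lambda)$ with
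\[
\{h\in H\mid\deg h=\lambda,\ w\delta(h)\geq0\}\cup\{0\}.
\]
We use this identification from now on. By Lemma \ref{Criterion}(1), $H^0(Y,\s{L}_\lambda)=H^0(\wt{Y},\Delta_\lambda)$.

\begin{thm}\label{Main}
Let $S_0$ be any seed, with any coefficients $t$, and let $\lambda\in P$.
\begin{enumerate}
\item We have
\[
\s{U}_\lambda=\bigcap_{S\in\f{S}}H^0(\wt{Y},w_S\Delta_\lambda)\subseteq H^0(Y,\s{L}_\lambda).
\]
If $\s{U}_\lambda\neq0$, the coefficientwise minimum $\min_Sw_S\Delta_\lambda$ is the minimum over finitely many seeds, and $\s{U}_\lambda$ is its space of sections.
\item If $\Delta_\lambda$ is dominant, then $\s{U}_\lambda=H^0(Y,\s{L}_\lambda)$. This applies whenever $|\s{L}_\lambda|$ is nonempty and has no root as a fixed component.
\end{enumerate}
\end{thm}
\begin{proof}
The displayed formula follows from Lemmas \ref{Criterion} and \ref{Swap}. Let $0\neq h\in\s{U}_\lambda$. The divisors $\delta_S(h)$ are effective, with denominators dividing $\prod a_i$. So along each of the finitely many components of $\delta(h)$, some seed attains the minimal coefficient. Along all other prime divisors, $S_0$ attains it. The difference $\delta_S(h)-w_S\Delta_\lambda=\dv(h/h_\lambda)$ does not depend on $S$, and (1) follows.

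If $\Delta_\lambda$ is dominant, then $w_S\Delta_\lambda\geq\Delta_\lambda$ for all $S$ by Proposition \ref{Coxeter}, which gives the equality in (2). For the last claim, let $E$ be a root. If $E$ is inner for $S_0$, then $\Delta_\lambda\cdot C_E=0$ by \eqref{slope}. Otherwise there is an $h$ of degree $\lambda$ such that $\delta(h)$ is effective and does not contain $E$. Then $\Delta_\lambda\cdot C_E\geq0$ by \eqref{signs}.
\end{proof}

By the proof of Lemma \ref{Criterion}, membership in $\s{U}$ in a dominant degree, for instance in degree $0$, can be tested on at most $1+\sum_{i\in I_{\uf}}r_i$ explicit seeds. If no branch is ever shared, then every degree is dominant by \eqref{slope}. This is the situation of \cite{GHK} and \cite[Rmk.~3.8]{Man}.

Suppose $S_0$ is primitive. As in \cite{BH} and \cite[\S 3]{Man}, the Cox ring of $Y$ is obtained from $\bigoplus_{m\in M}H^0(Y,\delta(x^m)|_Y)$ by using the functions $x^m$, $m\in\Lambda_{S_0}$, to identify summands of the same class. Thus
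\[
\Cox(Y)=\bigoplus_{\lambda\in P}H^0(Y,\s{L}_\lambda)\subseteq\kk(x_i\mid i\in I).
\]
By the proof of Theorem \ref{Pic}, every divisor $Z$ on $Y$ equals $\delta(h_Z)|_Y$ for some $h_Z\in H$, unique up to a scalar.

\begin{cor}\label{CoxCor}
Let $S_0$ be primitive, with any coefficients. Then $h_Z\in\s{U}$ for every prime divisor $Z\subset Y$ which is not a root, and
\[
\Cox(Y)=\s{U}\big[h_E\mid E\text{ is a root meeting }Y\big].
\]
\end{cor}
\begin{proof}
The system $|Z|$ has no root as a fixed component, so $h_Z\in\s{U}$ by Theorem \ref{Main}. Every nonzero homogeneous element of $\Cox(Y)$ is, up to a scalar, a product of elements $h_Z$ with $Z$ prime.
\end{proof}

For an arbitrary seed, the corollary applies to $\widehat{S}_0$ and describes $\Cox(\wt{Y})$.

By Proposition \ref{Coxeter}(1), an orbit $W\Delta_\lambda$ contains at most one dominant divisor $\Delta_\lambda^+$. Put $\s{U}_\lambda^+=H^0(\wt{Y},\Delta_\lambda^+)$ if it exists, and $\s{U}_\lambda^+=0$ otherwise.

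\begin{thm}\label{Weyl}
For any seed, $\s{U}^+=\bigoplus_\lambda\s{U}_\lambda^+$ is a subalgebra of $\s{U}$ containing every cluster variable. We have $\s{U}=\s{U}^+$ in each of the following cases:
\begin{enumerate}
\item $S_0$ is balanced. This includes all split seeds and all primitive skew-symmetric seeds, with any coefficients.
\item $\s{U}[x_i^{-1}\mid i\in F]$ is generated by the cluster variables and the inverses of the frozen ones.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that $h\in H$ lies in $\s{U}^+$ if and only if every divisor in $W\delta(h)$ is effective. One direction is Proposition \ref{Coxeter}(1). Conversely, the divisors in the orbit have bounded denominators. If all are effective, one of them has the least sum of coefficients. That one is dominant, since otherwise a reflection would lower the sum.

It follows that $\s{U}^+$ is closed under products and contained in $\s{U}$. It contains the frozen variables, since $W$ fixes each $D_i$. Any other cluster variable is $x_n$ for some seed in $\f{S}$, so it lies in $\s{U}^+$ by Proposition \ref{Coxeter}(2).

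Now let $h\in\s{U}\cap H$. In case (2), the product of $h$ with some frozen monomial lies in $\s{U}^+$. The group $W$ fixes each $D_i$ and does not change coefficients along it. Since $\delta(h)\geq0$, we get $h\in\s{U}^+$.

In case (1), choose $S\in\f{S}$ minimizing the sum of the coefficients of the effective divisor $\delta_S(h)$. It suffices to show that $\delta_S(h)$ is dominant. Suppose $\delta_S(h)\cdot C_E<0$ for a root $E=E_{\eta,l}$ of a seed $S_1$. Relabel $S_1$ so that $J(\eta)$ is an interval. By Lemma \ref{Transport}, we may assume $\delta_{S_1}=\delta_S$. Write $h=fx^m$ in the variables of $S_1$. By \eqref{slope} and balancedness, $l$ separates the blocks of two indices $i,i+1$ with $m_{i+1}<m_i$. These indices have the same branches and the same block length. So transposing them replaces $\delta_S(h)$ by
\[
\delta_S(h)-(m_i-m_{i+1})\big(\delta_S(x_i)-\delta_S(x_{i+1})\big).
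\]
The divisor $\delta_S(x_i)-\delta_S(x_{i+1})$ is effective and nonzero. This contradicts the choice of $S$.
\end{proof}

\subsection{A seed for which the closed formula fails}\label{Counter}

Take $F=\emptyset$, $t=1$, and
\[
B=\begin{pmatrix}0&2&-2&0\\-2&0&2&-1\\2&-2&0&1\\0&2&-2&0\end{pmatrix},\qquad h=\frac{x_1^2x_4+x_2^2+x_3^2}{x_1x_2x_3}.
\]
This seed is primitive, with $(d_i)=(a_i)=(2,2,2,1)$. Setting $x_4=1$ in $h$ gives the familiar invariant of the Markov quiver.

\begin{prop}
For this seed, $h\in\s{U}$ and $h\notin\s{U}^+$.
\end{prop}
\begin{proof}
Put $z_1=y_2^{-1}$ and $z_2=y_1=y_4$, so that $y_3=z_1/z_2$. Let $q=1+z_1+z_2$. The branches $y_1,y_2,y_3$ have lengths $3,2,2$, and their maps $u_\eta$ take the values $(1,0)$, $(0,1)$, $(-1,-1)$ on $(z_1,z_2)$. For $l\geq1$, the corresponding values of $v_{\eta,l}(q)$ are $1$, $1$, $1-l$. Set
\[
R_1=E_{y_1,2},\quad R_2=E_{y_1,1},\quad R_3=\overline{V(q)},\quad R_4=E_{y_2,1},\quad R_5=E_{y_3,1}.
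\]
In $\mu_4S_0$ we have $y_3'=1/y_2'=z_1/(1+z_2)$, and $R_3=V(1+y_3')$. By \eqref{shift}, $R_3$ is a root of $\mu_2\mu_4S_0$. The other four are roots of $S_0$. Write $C_j$ for $C_{R_j}$. One computes
\begin{align*}
\dv\big(q^3/(z_1z_2)\big)&=R_1+2R_2+3R_3+2R_4+2R_5+E_{y_2,2}+E_{y_3,2},\\
\dv\big(q^2(1+z_2)/(z_1z_2)\big)&=R_1+2R_2+2R_3+R_4+R_5+\overline{V(1+z_2)}.
\end{align*}
For $j\neq3$, the definition shows that the numbers $R_i\cdot C_j$ are those of the $D_5$ diagram with edges $12,23,34,35$. By Proposition \ref{Coxeter}, $R_1\cdot C_3=0$ and $R_i\cdot C_3\geq1$ for $i=2,4,5$. Pairing the second principal divisor with $C_3$ forces these three numbers to equal $1$. So the $R_j$ have Cartan matrix $D_5$. Hence they span $\Pic(\wt{Y})_{\bb{Q}}$, which has dimension $7-2=5$.

Any other root $E$ would be absent from one of the two principal divisors above. By \eqref{signs}, $C_E$ would then vanish on every $R_j$, which is impossible. Thus $W=W(D_5)$.

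Since $h=qx_3/(x_1x_2)$, we find $\delta(h)=Z:=R_3+\frac12(R_2+R_4+R_5)$. The longest element of $W$ sends $Z$ to the negative of a nonzero effective divisor, so $h\notin\s{U}^+$.

Let $Z'=Z+\frac12(R_1+R_2)$. We claim that for every seed $S$, the pair formed by $\delta_S(h)$ and the set of inner divisors is
\[
\big(Z,\{R_2,R_4,R_5\}\big)\qquad\text{or}\qquad\big(Z',\{R_1,R_4,R_5\}\big).
\]
The seed $S_0$ gives the first pair. Only a transposition of indices sharing a branch can change the pair. For such a move, the roots interior to the union of the two blocks form a subdiagram of type $A_2$ or $A_3$. This subdiagram consists of one non-inner root together with all of its inner neighbors. It is therefore $\{R_1,R_2\}$ or, for the second pair only, $\{R_4,R_3,R_5\}$.

In the $A_3$ case, the inner divisors are unchanged and all three reflections fix $Z'$. In the $A_2$ case, $R_1$ and $R_2$ trade roles as the inner divisor. By Lemma \ref{Swap}, the new divisor lies in the orbit $\{Z,Z+\frac12R_1,Z'\}$ of the two reflections. By \eqref{slope}, it pairs to zero with the form of the new inner root. In this orbit only $Z$ is killed by $C_2$, and only $Z'$ is killed by $C_1$. So the move exchanges the two pairs.

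This proves the claim. Since $Z$ and $Z'$ are effective, $h\in\s{U}$ by Lemma \ref{Criterion}.
\end{proof}

Thus for a general seed, the set $\{w_S\}$ in Theorem \ref{Main}(1) cannot be replaced by $W$. We do not have an intrinsic description of this set.

\section{Theta bases on special leaves}\label{Theta}

Consider the theta functions of \cite{GHKK} with principal coefficients which are Laurent polynomials, and specialize the coefficients to $t$. Each resulting function $\vartheta_g$ is $x^g$ times a polynomial in $y_1,\ldots,y_n$, so it is homogeneous. By \cite[Thm.~0.3]{GHKK}, these functions are Laurent in every cluster, and they span an algebra containing the cluster variables and the inverses of the frozen ones.

\begin{ass}\label{Span}
The $\vartheta_g$ span $\s{U}[x_i^{-1}\mid i\in F]$.
\end{ass}

This holds in case (2) of Theorem \ref{Weyl}, and hence for locally acyclic seeds with $t=1$ by \cite{Mu}. The following is a version of \cite[Thm.~4.2]{Man} for the separated model of an arbitrary leaf.

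\begin{thm}
Let $S_0$ be primitive and satisfy Assumption \ref{Span}. Let $\s{L}$ be a line bundle on $Y$ with a nonzero section. Let $R$ be the part of the fixed divisor of $|\s{L}|$ supported on roots, and let $\lambda\in P$ be the class of $\s{L}(-R)$. Then the products $h_R\vartheta_g$ with $\vartheta_g\in\s{U}_\lambda$ form a basis of $H^0(Y,\s{L})$.
\end{thm}
\begin{proof}
By Theorem \ref{Main}(2), $H^0(Y,\s{L})=h_RH^0(Y,\s{L}_\lambda)=h_R\,\s{U}_\lambda$. By \cite[\S 1.3]{CMMM}, the specialized theta functions are linearly independent and satisfy $v(\sum c_g\vartheta_g)=\min_{c_g\neq0}v(\vartheta_g)$ for every integral monomial valuation $v$. Take $v=\ord_{x_i}$ for $i\in F$. These valuations do not depend on the seed, because $W$ preserves coefficients along $D_i$. It follows that the $\vartheta_g$ lying in $\s{U}$ form a homogeneous basis of $\s{U}$.
\end{proof}

\end{document}
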